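\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[A classification of mock theta double sums]{A classification of the Lovejoy--Osburn mock theta double sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lovejoy and Osburn obtained four mock theta double sums by inserting two Bailey pairs into the Bailey lemma with special values of its parameters. We let each parameter be $\infty$ or an arbitrary monomial $\pm q^r$, $r\in\Q$, and determine exactly when the double sum is a combination of mock theta functions over the rational functions. The answer consists of six infinite families and three isolated series. All other choices are excluded by their behaviour at roots of unity.
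\end{abstract}

\maketitle

\section{Introduction}

Write $(x)_n=(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and $\qbin{n}{j}=(q)_n/((q)_j(q)_{n-j})$. Two sequences form a \emph{Bailey pair} relative to $a$ if
\[
\beta_n=\sum_{k=0}^n\frac{\alpha_k}{(q)_{n-k}(aq)_{n+k}}.
\]
For such a pair, the limiting form of the Bailey lemma \cite[Chapter 3]{An} reads
\begin{equation}\label{limit}
\sum_{n\ge0}(b)_n(c)_n(aq/bc)^n\beta_n=\frac{(aq/b)_\infty(aq/c)_\infty}{(aq)_\infty(aq/bc)_\infty}\sum_{n\ge0}\frac{(b)_n(c)_n(aq/bc)^n}{(aq/b)_n(aq/c)_n}\alpha_n .
\end{equation}

Starting from two pairs of Bringmann and Kane \cite{BK}, Lovejoy and Osburn \cite[Lemmas 1.1 and 1.2]{LO1} constructed a Bailey pair $(\alpha_n(a),\beta_n(a))$ relative to $a$ for $a=1$ and for $a=q$. After a change of summation index, these are
\begin{align}
\alpha_n(1)&=2(-1)^nq^{\binom{n+1}2}(1-q^n)\sum_{\substack{r,s\ge0\\ r+s=n-1}}q^{2rs},\label{alpha1}\\
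\beta_n(1)&=\frac2{(-q)_n}\sum_{j=1}^n\frac{(-1)^jq^{\binom{j+1}2}}{(q)_{n-j}(q)_{j-1}(1-q^{2j-1})}\label{beta1}
\end{align}
and
\begin{align}
\alpha_n(q)&=\frac{(-1)^nq^{\binom{n+1}2}}{1-q}\Biggl(\sum_{\substack{r,s\ge0\\ r+s=n}}q^{2rs}+\sum_{\substack{r,s\ge1\\ r+s=n+1}}q^{2rs}\Biggr),\label{alphaq}\\
\beta_n(q)&=\frac1{(-q)_n}\sum_{j=0}^n\frac{(-1)^jq^{\binom{j+1}2}}{(q)_{n-j}(q)_{j}(1-q^{2j+1})}.\label{betaq}
\end{align}
The left side of \eqref{limit} is then a double sum,
\[
\F_a(b,c):=\sum_{n\ge0}(b)_n(c)_n(aq/bc)^n\beta_n(a),
\]
where the value $\infty$ for a parameter is understood as a limit. The main theorem of \cite{LO1} says that the four series
\begin{equation}\label{four}
\begin{aligned}
\W_1(q)&=\F_1(\infty,\infty),&\W_2(q)&=\F_1(q^{1/2},-q^{1/2}),\\
\W_3(q^{1/2})&=\F_1(q^{1/2},\infty),&\W_4(q)&=\F_q(\infty,\infty)
\end{aligned}
\end{equation}
are mock theta functions.

Here $q^r=e^{2\pi ir\tau}$ with $\tau$ in the upper half-plane. A \emph{mock theta function} is, up to a rational power of $q$, the holomorphic part of a harmonic weak Maass form of weight $1/2$ whose shadow is a combination of unary theta series \cite{Za2,Zw}. We allow the shadow to be zero, so that weakly holomorphic modular forms of weight $1/2$ are included. Let $\K=\bigcup_{M\ge1}\mathbb{C}(q^{1/M})$, and let $\M$ be the $\K$-vector space spanned by $1$ and all mock theta functions.

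Many further examples have been found by changing the Bailey pair. Lovejoy and Osburn \cite{LO3} gave nineteen more double sums, Patkowski \cite{Pa} gave others, and families of multisums appear in \cite{LO2} and in work of Gu and Liu \cite{GL}. In all of this work, $b$ and $c$ are chosen so that the products inside the sum on the right of \eqref{limit} cancel, leaving an indefinite theta series or an Appell--Lerch series. That method says nothing about a series such as $\F_1(q^{1/3},-q^{1/5})$, where nothing cancels. In particular, it cannot tell whether \eqref{four} is a small sample or nearly the whole list.

We settle this question for all \emph{monomials} $\pm q^r$, $r\in\Q$. Put $\deg(\pm q^r)=r$ and $z=aq/bc$, with $z=0$ if a parameter is infinite. We call $(b,c)$ \emph{admissible} if each of $b,c$ is $\infty$ or a monomial other than $1,q^{-1},q^{-2},\dots$, and if $z=0$, $\deg z>0$ or $z=-1$. This only removes the terminating and the divergent series. When $z=-1$ we average the limits of the even and the odd partial sums, as is done for $\W_2$ in \cite{LO1}. To state the result, we need the Hecke-type sum
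\[
f_{1,2,1}(x,y,q):=\Bigl(\sum_{r,s\ge0}-\sum_{r,s<0}\Bigr)(-1)^{r+s}x^ry^sq^{\binom r2+2rs+\binom s2}.
\]

\begin{thm}\label{main}
Let $a\in\{1,q\}$ and let $(b,c)$ be admissible. Then $\F_a(b,c)\in\M$ if and only if, up to the order of $b$ and $c$, one of the following holds:
\begin{enumerate}
\item[(i)] $b=c=\infty$;
\item[(ii)] $a=1$ and $(b,c)=(q^{1/2},-q^{1/2})$;
\item[(iii)] $c=\infty$ and $b\in\{-q^{k+1},\,aq^{k+1/2},\,-aq^{k+1/2}\}$ for an integer $k\ge0$.
\end{enumerate}
In case {\rm(iii)}, put $y=aq/b$ and define the integer $\ell\ge0$ by $b=yq^\ell$. Let $\delta=1$ if $a=1$ and $\delta=0$ if $a=q$, and put $x_i=-yq^{i+1+2\delta}$. Then
\begin{equation}\label{explicit}
\F_a(b,\infty)=\frac{(b)_\infty}{(q)_\infty}\sum_{i=0}^{\ell}\qbin{\ell}{i}(-y)^iq^{\binom i2}(2yq^{i+1})^{\delta}f_{1,2,1}(x_i,x_i,q^2).
\end{equation}
\end{thm}

Cases (i) and (ii) are $\W_1$, $\W_4$ and $\W_2$, while $\W_3$ comes from the first member of one of the six families in (iii). These families are treated by the method of \cite{LO1}, and \eqref{hm} below converts \eqref{explicit} into Appell--Lerch series. The shadow can vanish: Patkowski \cite{Pa} found that $\F_q(-q,\infty)$ is modular.

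The substance of Theorem \ref{main} is the converse. Testing modularity by radial asymptotics is an old idea, used for example in \cite{VZ,Za1}. Since we allow rational functions as coefficients, we need obstructions which survive multiplication by them. For most $(b,c)$ we show that $\F_a(b,c)$ grows like a simple pole at infinitely many roots of unity, which no element of $\M$ does. These roots have order $p$ or $2p$ with $p$ prime, and we prove that the residue is nonzero by reducing it modulo $p$. In the remaining cases we find exponential growth of a shape that is impossible in weight $1/2$. We do not treat parameters $\zeta q^r$ with other roots of unity $\zeta$, for which we have not been able to show in general that the leading coefficients are nonzero.

Two of the series in (iii) have simple expressions in terms of Ramanujan's third and sixth order mock theta functions (see \cite{HM})
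\[
\phi_3(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q^2;q^2)_n},\qquad
\phi_6(q):=\sum_{n\ge0}\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q)_{2n}}
\]
and
\[
\psi_6(q):=\sum_{n\ge0}\frac{(-1)^nq^{(n+1)^2}(q;q^2)_n}{(-q)_{2n+1}}.
\]

\begin{cor}\label{classical}
We have $\W_3(q)=q\phi_6(q)-q\phi_3(-q)$ and
\[
\sum_{n\ge j\ge0}\frac{(q;q^2)_{n+1}(-1)^{n+j}q^{n^2+j^2+j}}{(-q^2;q^2)_n(q^2;q^2)_{n-j}(q^2;q^2)_j(1-q^{4j+2})}=\frac{\phi_3(-q)+\phi_6(q)}2-\psi_6(q).
\]
\end{cor}

In Section 2 we reduce the double sums to single sums and record what we need about mock theta functions. In Section 3 we establish the two obstructions and then prove Theorem \ref{main} and Corollary \ref{classical}.

\section{Preliminaries}

Let $j(x,q):=(x)_\infty(q/x)_\infty(q)_\infty$ and
\[
m(x,q,w):=\frac1{j(w,q)}\sum_{r\in\Z}\frac{(-1)^rq^{\binom r2}w^r}{1-q^{r-1}xw}.
\]
If $x$ and $w$ are monomials which cause no pole, then $m(x,q^k,w)\in\M$ for every positive integer $k$ \cite{Za2,Zw}. A special case of a theorem of Hickerson and Mortenson \cite{HM} (take $n=p=1$ in \cite[Theorem 2.1]{LO1}) states that, for $-x\notin q^{\Z}$,
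\begin{equation}\label{hm}
f_{1,2,1}(x,x,q)=2j(x,q)m(q^2/x,q^3,-1)-\frac{x(q^3;q^3)_\infty^3\,j(-1,q)j(q^2x^2,q^3)}{j(-1,q^3)j(-qx,q^3)^2}.
\end{equation}

Our first lemma evaluates the inner sums. The resulting formula for $\W_4$ is due to Patkowski \cite{Pa}. We put $\infty^{-1}=0$.

\begin{lem}\label{single}
Let $\kappa_1(\lambda)=-\lambda$ and $\kappa_q(\lambda)=1/(2-2\lambda)$. Then, term by term in $n$,
\[
\F_a(b,c)=\sum_{\lambda=\pm q^{1/2}}\kappa_a(\lambda)G(\lambda),\qquad G(\lambda):=\sum_{n\ge0}T_n(\lambda),
\]
where
\[
T_n=T_n(\lambda):=\frac{(b)_n(c)_nz^n}{(-q)_n(a\lambda)_n}=\prod_{j=0}^{n-1}\frac{aq(b^{-1}-q^j)(c^{-1}-q^j)}{(1+q^{j+1})(1-a\lambda q^j)}.
\]
\end{lem}

\begin{proof}
Set $\lambda=\pm q^{1/2}$ in the partial fraction expansion
\[
\frac1{(\lambda)_{n+1}}=\sum_{j=0}^n\frac{(-1)^jq^{\binom{j+1}2}}{(q)_{n-j}(q)_j(1-\lambda q^j)}.
\]
Adding the two identities evaluates \eqref{betaq}. Subtracting them, with $n-1$ in place of $n$, evaluates \eqref{beta1}. In both cases $\beta_n(a)=\sum_\lambda\kappa_a(\lambda)/((-q)_n(a\lambda)_n)$.
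\end{proof}

In all asymptotic statements below, $x$ is a fixed rational number with denominator $N$, and
\[
\tau=x+\frac{it}{2\pi},\qquad t\to0^+.
\]
Implied constants may depend on $x$, $b$ and $c$. For a monomial $y$, we write $y(x)$ for its value at $\tau=x$. This is a root of unity, and $y=y(x)e^{-t\deg y}$.

\begin{lem}\label{radial}
Let $F\in\M$.
\begin{enumerate}
\item[(a)] If $F\sim Kt^\nu e^{V/t}$ with $K\ne0$, $\nu$ real and $\re V>0$, then $V$ is real and $\nu\in\frac12+\Z$.
\item[(b)] If $N$ is sufficiently large in terms of $F$, then $tF$ does not tend to a finite nonzero limit.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be the holomorphic part of a harmonic weak Maass form $\widehat f$ of weight $1/2$ with unary shadow. Then
\[
\widehat f(\tau)-f(\tau)=\int_{-\overline\tau}^{i\infty}\frac{g(w)\,dw}{\sqrt{-i(\tau+w)}}
\]
for a cusp form $g$ of weight $3/2$. The integral is $O(1)$, since $g$ decays exponentially at $-x$ and at $i\infty$. The Fourier expansion of $\widehat f$ at the cusp $x$ gives $\widehat f=t^{-1/2}\bigl(\sum_Vc_Ve^{V/t}+O(1)\bigr)$, with a finite sum over real $V>0$. Elements of $\K$ are meromorphic at $t=0$. Hence
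\[
F=t^{-1/2}\sum_{V>0}R_V(t)e^{V/t}+O(t^{-\mu})
\]
for some $\mu$, where the sum is finite and each $R_V$ is meromorphic at $0$. This proves (a).

A given element of $\K$ is regular at $t=0$ once $N$ is large. For such $N$ we may take $\mu=1/2$. Then $F$ either grows exponentially or is $O(t^{-1/2})$, which proves (b).
\end{proof}

We shall use three elementary estimates. First, consider a product $\Pi_k$ of $k$ factors, of which the $j$th has modulus at most $f(e^{-jt})+O(te^{-jt})$, with $f$ continuous on $[0,1]$. Since $\sum_jte^{-jt}$ is bounded, uniformly in $k$ we have
\begin{equation}\label{prod}
\Pi_k=\begin{cases}O(1)&\text{if $f\le1$},\\ O(\theta^{\min(k,1/t)})\text{ for some }\theta<1&\text{if $f<1$ on $(0,1]$}.\end{cases}
\end{equation}

Second, suppose that $|T_n|\le B$ and $T_{n+1}/T_n=z+O(e^{-nt})$ for all $n\ge n'$. Then
\begin{equation}\label{tail}
\sum_{n'\le n<n''}T_n=\frac1{1-z}\Bigl(T_{n'}-T_{n''}+\sum_{n'\le n<n''}(T_{n+1}-zT_n)\Bigr)=O(Bt^{-2}),
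\end{equation}
uniformly in $n''$.

Third, for $q=e^{-t}$, $\sigma>0$ and $|\zeta|=1$, the Euler--Maclaurin formula gives
\begin{equation}\label{poch}
(\zeta q^\sigma)_\infty\sim\begin{cases}Ke^{-\Li(\zeta)/t}&\text{if }\zeta\ne1,\\ Kt^{1/2-\sigma}e^{-\pi^2/(6t)}&\text{if }\zeta=1,\end{cases}
\end{equation}
with $K=K(\zeta,\sigma)\neq0$. Recall that $\re\Li(e^{i\varphi})=\pi^2/6-\varphi(2\pi-\varphi)/4$ for $0\le\varphi\le2\pi$, and that $\Li(\zeta)$ is real only for $\zeta=\pm1$ (see \cite{Za1}).

\section{Proof of Theorem \ref{main}}

Throughout this section $(b,c)$ is admissible. Let $A$ be the group of monomials modulo $q^{\Z}$. The \emph{order} of a monomial means its order in $A$. The three elements of order $2$ are represented by
\begin{equation}\label{half}
-q,\qquad aq^{1/2},\qquad -aq^{1/2}.
\end{equation}
Call a parameter \emph{good} if it is $\infty$, or $q^k$ times one of \eqref{half} for an integer $k\ge0$. Call it \emph{bad} otherwise. If $b$ and $c$ are finite and good, then admissibility forces case (ii). Thus Theorem \ref{main} asserts that $\F_a(b,c)\in\M$ exactly when $b$ and $c$ are both good.

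The rational number $x$ defines a character $\chi_x(y):=y(x)^N$ of $A$. If $\chi_x(y)=1$, there is a unique $k=k(y)$ with $0\le k<N$ for which $1-yq^k$ vanishes at $t=0$. In that case we put
\[
u(y)=u_x(y):=\frac{k(y)+\deg y}N,
\]
so that $yq^{k(y)+lN}=e^{-(u(y)+l)Nt}$ for $l\in\Z$. Reduced modulo $1$, the map $u$ is a homomorphism from $\ker\chi_x$ to $\Q/\Z$. It is injective, because $u(y)\in\Z$ implies $yq^{k(y)}=q^{Nu(y)}$.

Suppose that $N\ge3$. Exactly one of the monomials \eqref{half} lies in $\ker\chi_x$, and we call it $\eta$. It is $-q$ if $N$ is even and one of $\pm aq^{1/2}$ if $N$ is odd. In both cases $u(\eta)=1/2$. We say that $y$ is \emph{late} at $x$ if $\chi_x(y)=1$ and $k(y)>k(\eta)$. In other words, the product $(y)_n$ acquires its first zero later than $(\eta)_n$ does.

\begin{lem}\label{pole}
Suppose that $N\geq 3$, that $b$ is late at $x$, and that $u=u(b)$ satisfies $0<u\le1$. Then $t\F_a(b,c)$ tends to $\rho S$, where $S\ne0$ and
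\[
\rho:=\lim_{t\to0}\,t\sum_{\lambda=\pm q^{1/2}}\kappa_a(\lambda)\sum_{n=0}^{k(b)}T_n(\lambda).
\]
\end{lem}

\begin{proof}
Let $C=\chi_x(c^{-1})$, with $C=0$ if $c=\infty$. The factors $\kappa_a(\lambda)$ are regular and nonzero at $t=0$. We repeatedly use
\[
\prod_{j\bmod N}(v-q(x)^jw)=v^N-w^N.
\]

Suppose first that $\eta\notin\{-q,a\lambda\}$. Then each $T_n$ is regular at $t=0$. With $X=e^{-nNt}$, we have
\[
\Bigl|\frac{T_{n+N}}{T_n}\Bigr|\le\frac{(1-X)|C-X|}{(1+X)^2}+O(te^{-nt}).
\]
By \eqref{prod}, and by \eqref{tail} for the terms with $n\ge1/t$, we get $G(\lambda)=O(1)$. This $\lambda$ therefore contributes to neither limit.

Now suppose that $\{-q,a\lambda\}=\{\eta,\eta'\}$, so that $\chi_x(\eta')=-1$. Put $n_l=k(\eta)+1+lN$ and $Y_l=e^{-lNt}$. The terms with $n<n_0$ are bounded, and $T_{n_0}$ has at most a simple pole. Separating one numerator factor and one denominator factor, we write
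\[
\frac{T_{n_{l+1}}}{T_{n_l}}=\frac{1-e^{-(u+l)Nt}}{1-e^{-(3/2+l)Nt}}\,Q(Y_l,t),\qquad
\sum_{n_l\le n<n_{l+1}}T_n=T_{n_l}H(Y_l,t).
\]
No denominator of $Q(Y,t)$ or $H(Y,t)$ vanishes for $0\le Y\le1$ and small $t\ge0$, so both functions are smooth there. Moreover,
\[
Q(Y,0)=\frac{C-Y^N}{1+Y^N},\qquad |Q(Y,t)|\le|Q(Y,0)|+O(tY).
\]
For the inequality when $c$ is finite, note that $\deg z\ge0$ and that the difference $e^{Nt\deg z}Q(Y,t)-Q(Y,0)$ vanishes both for $t=0$ and for $Y=0$. When $c=\infty$, the same holds without the exponential factor. We now have
\begin{equation}\label{blocks}
G(\lambda)=O(1)+T_{n_0}\sum_{l\ge0}P_lQ_lH(Y_l,t),
\end{equation}
where
\[
P_l=\prod_{0\le i<l}\frac{1-e^{-(u+i)Nt}}{1-e^{-(3/2+i)Nt}},\qquad Q_l=\prod_{0\le i<l}Q(Y_i,t).
\]
The $P_l$ are positive and decreasing, and the $Q_l$ are uniformly bounded by \eqref{prod}. For fixed $l$, as $t\to0$,
\[
P_l\to p_l:=\prod_{0\le i<l}\frac{u+i}{3/2+i},\qquad Q_l\to w^l,\quad\text{where }w:=\frac{C-1}2 .
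\]
The $p_l$ decrease strictly to $0$.

We claim that the limit may be taken term by term in \eqref{blocks}. If $C=1$, then $|Q(Y,0)|<1$ on $(0,1]$, and the claim follows from \eqref{prod} and \eqref{tail}. If $C\ne1$, then $1-Q(Y,t)$ stays away from $0$, and
\[
P_lQ_lH(Y_l,t)=(Q_l-Q_{l+1})\,P_l\,\frac{H(Y_l,t)}{1-Q(Y_l,t)}.
\]
The last quotient is bounded and has bounded variation in $l$, uniformly in $t$. Summation by parts shows that every sum over $L\le l<L'$ is $O(P_L)$. An incomplete block beyond $L$ also contributes $O(P_L)$, so the bound applies to all partial sums and covers the case $z=-1$. Letting $t\to0$ and then $L\to\infty$ proves the claim.

The ratios $T_n/T_{n_0}$ with $k(b)<n<n_1$ vanish at $t=0$. Hence $t\F_a(b,c)\to\rho S$ with $S=\sum_{l\ge0}p_lw^l$. Finally, $|w|\le1$ and $\re w\le0$. As in the Enestr\"om--Kakeya theorem,
\[
(1-w)S=\sum_{l\ge1}(p_{l-1}-p_l)(1-w^l)
\]
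has positive real part. Thus $S\ne0$.
\end{proof}

We apply Lemma \ref{pole} at the following points. Fix an even common denominator $M$ of the degrees of the finite parameters, and let $A_M\subset A$ consist of the classes of $\pm q^{j/M}$, $j\in\Z$. Take $x_0\in\frac12\Z$, with denominator $N_0\in\{1,2\}$, and put
\begin{equation}\label{xp}
x=x_0+\frac Mp,\qquad N=N_0p,
\end{equation}
where $p$ is a large prime. On $A_M$ we have $\chi_x=\chi_{x_0}^p$, so these two characters have the same kernel. For $y$ in this kernel, $k=k(y)$ is determined by the conditions $y(x_0)q(x_0)^k=1$ and $M(k+\deg y)\equiv0\pmod p$. Therefore
\begin{equation}\label{u}
u_x(y)\in\frac1{2M}\Z,\qquad u_x(y)\equiv\overline p\,u_{x_0}(y)\pmod1,
\end{equation}
where $p\overline p\equiv1\pmod{2M}$. By Dirichlet's theorem, every unit modulo $2M$ occurs as $\overline p$ for infinitely many $p$.

Let $y$ be one of the finite parameters, with $\chi_{x_0}(y)=1$. For large $p$, \eqref{u} gives $0\le u_x(y)\le1$, and we have the following.
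\begin{enumerate}
\item[(L1)] If $y$ has order $1$ or $2$ and is bad, then it is late. Indeed, either $y=q^j$ and $k(y)=N-j$, or $y=\eta q^{-j}$ and $k(y)=k(\eta)+j$, with $j\ge1$ in both cases.
\item[(L2)] If $y$ has order at least $3$, then it is late exactly when the fractional part of $\overline p\,u_{x_0}(y)$ exceeds $1/2$.
\end{enumerate}
In particular, a bad parameter in $\ker\chi_{x_0}$ is late for infinitely many $p$, since in (L2) one of $\overline p=\pm1$ works.

\begin{prop}\label{first}
Let $x_0\in\frac12\Z$, and let $b$ be finite with $\chi_{x_0}(b)=1$. Suppose that for infinitely many primes $p$, each of $b,c$ which is finite and lies in $\ker\chi_{x_0}$ is late at the point \eqref{xp}. Then $\F_a(b,c)\notin\M$.
\end{prop}

\begin{proof}
By Lemmas \ref{radial}(b) and \ref{pole}, it suffices to show that $\rho\ne0$ when such a prime $p$ is large. Keep the notation of the last proof, and put $m=k(b)-n_0\ge0$. By hypothesis, the numerator of $T_{n_0}$ does not vanish at $t=0$. So for each $\lambda$ with $\{-q,a\lambda\}=\{\eta,\eta'\}$, the limit $R(\lambda)$ of $tT_{n_0}(\lambda)$ is nonzero.

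Evaluate all monomials at $x$. Then $q^{n_0}=q/\eta$ and $bq^{n_0}=q^{-m}$. We obtain $\rho=\sum_\lambda\kappa_a(\lambda)R(\lambda)\Phi(\lambda)$, summed over these $\lambda$, where
\[
\Phi(\lambda)=\sum_{i=0}^m\qbin mi(-1)^iq^{\binom i2-mi}\prod_{j=1}^{i}\frac{aq}b\cdot\frac{c^{-1}-q^j/\eta}{1-\eta'q^j/\eta}.
\]

We reduce modulo a prime $\mathfrak p$ above $p$ in a cyclotomic field containing these numbers. Since $e^{2\pi i/p}\equiv1$, the value of each monomial at $x$ is congruent to its value at $x_0$. In particular $q\equiv1$ if $N_0=1$, and $q\equiv-1$ if $N_0=2$. Any $N_0$ consecutive denominators $1-\eta'q^j/\eta$ have product congruent to $2$, so they are units at $\mathfrak p$. Any $N_0$ consecutive factors of the product over $j$ give $(C_0-1)/2$, where $C_0=\gamma^{N_0}$ and $\gamma$ is the value of $c^{-1}$ at $x_0$.

Write $m=N_0m_1+m_0$ and $i=N_0i_1+i_0$ with $0\le m_0,i_0<N_0$. The values of the $q$-binomial coefficients at $q=\pm1$ give $\qbin mi\equiv\binom{m_1}{i_1}\binom{m_0}{i_0}$. For $i_0\le m_0$ we also have $(-1)^iq^{\binom i2-mi}\equiv(-1)^{i_1}$. By the binomial theorem,
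\[
\Phi(\lambda)\equiv\Bigl(\frac{3-C_0}2\Bigr)^{m_1}\Phi_0(\lambda),\qquad
\Phi_0(\lambda)=\begin{cases}1&\text{if }m_0=0,\\[2pt] 1-\dfrac{a(1+\gamma)}{1+a\lambda}&\text{if }m_0=1.\end{cases}
\]
Here we used that $m_0=1$ forces $N_0=2$, $\eta=-q\equiv1$, $\eta'=a\lambda$ and $b\equiv1$. The number $3-C_0$ is nonzero and independent of $p$, so it is a unit at $\mathfrak p$ for large $p$.

If $N_0=1$, only one $\lambda$ contributes and $m_0=0$. Hence $\rho\ne0$.

If $N_0=2$, both $\lambda$ contribute, $n_0=p$ and $\lambda^2\equiv-1$. Up to a nonzero factor independent of $\lambda$, the number $\kappa_a(\lambda)R(\lambda)$ is $\lambda/(\lambda)_p$ for $a=1$ and $1/(\lambda)_{p+1}$ for $a=q$. Now
\[
(\lambda)_p\equiv2^{(p-1)/2}(1-\lambda),\qquad(\lambda)_{p+1}\equiv2^{(p+1)/2}.
\]
For $a=1$ and either value of $m_0$, we find
\[
\sum_\lambda\frac\lambda{1-\lambda}\Phi_0(\lambda)\equiv-1 .
\]
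For $a=q\equiv-1$, the sum $\sum_\lambda\Phi_0(\lambda)$ is congruent to $2$ if $m_0=0$ and to $3+\gamma$ if $m_0=1$. All of these are units at $\mathfrak p$ for large $p$, so again $\rho\ne0$.
\end{proof}

The second obstruction occurs at integers $x$.

\begin{prop}\label{second}
Let $b$ and $c$ be finite, and let $x\in\Z$. Then $\F_a(b,c)\notin\M$ in each of the following cases:
\begin{enumerate}
\item[(I)] $c(x)=-1$ and $b(x)\ne\pm1$;
\item[(II)] $b(x)c(x)=1$, $\re b(x)<0$ and $\deg z\notin\frac12+\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $q=e^{-t}$. Write $b_0$, $c_0$ and $z_0=1/(b_0c_0)$ for the values of $b$, $c$ and $z$ at $x$. In both cases $z_0\ne-1$, so $v:=\deg z>0$.

For the $\lambda$ with $\lambda(x)=-1$, we have $|T_{n+1}/T_n|\le1+O(te^{-nt})$. Hence $G(\lambda)=O(t^{-2})$ by \eqref{prod} and \eqref{tail}.

Now take $\lambda(x)=1$. Fix an integer $h\ge0$ such that $b'=bq^h$ and $c'=cq^h$ have degree at least $1$, and put $d=a\lambda q^h$ and $d'=-q^{h+1}$. Then
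\[
G(\lambda)=O(t^{-h})+T_hG',\qquad G':=\sum_{n\ge0}\frac{(b')_n(c')_n}{(d)_n(d')_n}z^n.
\]
Since $b_0,c_0\ne1$, the term $T_h$ is asymptotic to a nonzero multiple of $t^{-h}$. We transform $G'$ by Heine's method \cite[Section 1.4]{GR}. In
\[
\frac{(q)_n(c')_n}{(d)_n(d')_n}=\frac{(q)_\infty(c')_\infty}{(d)_\infty(d')_\infty}\cdot\frac{(dq^n)_\infty}{(q^{n+1})_\infty}\cdot\frac{(d'q^n)_\infty}{(c'q^n)_\infty},
\]
expand the last two quotients by the $q$-binomial theorem, and then sum over $n$ by the same theorem. This gives
\begin{equation}\label{heine}
G'=\frac{(q)_\infty(c')_\infty(b'z)_\infty}{(d)_\infty(d')_\infty(z)_\infty}\sum_{i,j\ge0}\frac{(d/q)_i(d'/c')_j(z)_{i+j}}{(q)_i(q)_j(b'z)_{i+j}}\,q^i(c')^j .
\end{equation}

We show that the double sum in \eqref{heine} has a nonzero limit. For fixed real $\sigma$, the quotient $(e^{-\sigma t})_k/(q)_k$ is bounded by a polynomial in $k$, uniformly for small $t$. It tends to the coefficient of $Y^k$ in $(1-Y)^{-\sigma}$. In both cases $(d/q)_i/(q)_i$ is such a quotient. So is $(d'/c')_j/(q)_j$ in case (I), and so is $(z)_j/(q)_j$ in case (II). Apart from these quotients and $q^i(c')^j=O(e^{-(i+j)t})$, the summand consists of
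\[
\frac{(z)_{i+j}}{(b'z)_{i+j}}\quad\text{in case (I)},\qquad\frac{(d'/c')_j(zq^j)_i}{(b'z)_{i+j}}\quad\text{in case (II)}.
\]
These are products of $i+j$ factors as in \eqref{prod}, with
\[
f(Y)=\frac{|1-z_0Y|}{1+Y}\qquad\text{and}\qquad f(Y)=\frac{|1+b_0Y|}{|1-b_0Y|}
\]
respectively; in the second case we use $1-Y\le|1+b_0Y|$. Both functions are less than $1$ on $(0,1]$. Thus the terms with $i+j>1/t$ have an exponentially small sum, and dominated convergence applies to the rest. The limit is
\[
\Bigl(1-\frac{1-z_0}2\Bigr)^{-\deg(d/q)}\Bigl(1+\frac{1-z_0}2\Bigr)^{-\deg(d'/c')}
\]
in case (I). In case (II) only $i=0$ survives, and the limit is
\[
\Bigl(1-c_0\frac{1+b_0}{1-b_0}\Bigr)^{-v}.
\]
Both limits are nonzero.

Applying \eqref{poch} to \eqref{heine}, we obtain $\kappa_a(\lambda)T_hG'\sim Kt^\nu e^{V/t}$ with $K\neq0$, $\nu$ real and
\[
V=\Li(z_0)-\frac{\pi^2}{12}-2\re\Li(c_0).
\]
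In case (I), $V=\Li(z_0)+\pi^2/12$ has positive real part and is not real, because $z_0\ne\pm1$. In case (II), $V=\pi^2/12-2\re\Li(c_0)$ is positive, because $\re c_0<0$. In this case $\nu\equiv v\pmod1$, since $\deg d\in\frac12+\Z$. In both cases the other contributions to $\F_a(b,c)$ grow at most polynomially in $1/t$, and Lemma \ref{radial}(a) shows that $\F_a(b,c)\notin\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove that the conditions are necessary. Suppose that $\F_a(b,c)\in\M$ and that $b$ is bad.

We claim that $c$ is finite and lies in the subgroup $\langle b\rangle$ of $A$. We have $\chi_h(\pm q^r)=\pm e^{2\pi ihr}$ for $h\in\Z$, and $\chi_{h/2}(\pm q^r)=e^{2\pi ihr}$ for odd $h$. So the $\chi_{x_0}$ with $x_0\in\frac12\Z$ give all characters of $A_M$ which are nontrivial on its $2$-torsion subgroup. That subgroup is not cyclic, and hence is not contained in $\langle b\rangle$. Therefore the characters of $A_M/\langle b\rangle$ which are not of the form $\chi_{x_0}$ make up a proper subgroup of its dual. In particular, some $x_0$ has $\chi_{x_0}(b)=1$.

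If $c$ is finite and $c\notin\langle b\rangle$, we can also require $\chi_{x_0}(c)\ne1$, because no group is the union of two proper subgroups. Since $b$ is late for infinitely many $p$, Proposition \ref{first} excludes both this possibility and $c=\infty$. The claim follows.

Suppose that $c$ has odd order. Then $c$ is bad, and the claim with $b$ and $c$ exchanged gives $\langle b\rangle=\langle c\rangle$. Thus $b=q^r$ and $c=q^s$, where $r$ and $s$ have the same odd denominator. By admissibility, this denominator is at least $3$.

If $r+s\in\Z$, choose $x\in\Z$ with $\cos(2\pi rx)<0$. Then Proposition \ref{second}(II) gives a contradiction. If $r+s\notin\Z$, the binary expansions of the fractional parts $\{r\}$ and $\{s\}$ are not complementary, so they agree in some digit. Hence $\{2^jr\}$ and $\{2^js\}$ lie on the same side of $1/2$ for some $j\ge0$. For a suitable sign, $\{\pm2^jr\}$ and $\{\pm2^js\}$ both exceed $1/2$. Take $x_0=0$, so that $u_{x_0}(b)=r$ and $u_{x_0}(c)=s$, and take $\overline p\equiv\pm2^j$ modulo the denominator of $r$. By (L2), both $b$ and $c$ are late for infinitely many $p$. This contradicts Proposition \ref{first}.

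Suppose instead that $c$ has even order. Then $c(x)=-1$ for some $x\in\Z$, and $b(x)\ne1$ because $c\in\langle b\rangle$. Proposition \ref{second}(I) forces $b(x)=-1$, and then (II) forces $\deg z\in\frac12+\Z$. Thus $bc$ has order $2$. It lies in the kernel of $\chi_x$ on $\langle b\rangle$, which is $\langle b^2\rangle$, so the order of $b$ is divisible by $4$.

Choose $x_0\in\frac12\Z$ with $\chi_{x_0}(b)=1$. For infinitely many $p$ we have $1/2<u(b)<1$ at the point \eqref{xp}. Since $u(b)+u(c)\equiv1/2\pmod1$, it follows that $u(c)=3/2-u(b)$ also lies strictly between $1/2$ and $1$. Both parameters are therefore late, which again contradicts Proposition \ref{first}. This completes the proof of necessity.

We turn to sufficiency. Cases (i) and (ii) are contained in \cite[Theorem 1.3]{LO1}. In case (iii), \eqref{limit} becomes
\[
\F_a(b,\infty)=\frac{(y)_\infty}{(aq)_\infty}\sum_{n\ge0}\frac{(b)_n}{(y)_n}(-y)^nq^{\binom n2}\alpha_n(a)=\frac{(b)_\infty}{(aq)_\infty}\sum_{n\ge0}\omega_n\alpha_n(a),
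\]
where, by the $q$-binomial theorem,
\[
\omega_n:=(yq^n)_\ell(-y)^nq^{\binom n2}=\sum_{i=0}^\ell\qbin\ell i(-y)^{n+i}q^{\binom{n+i}2}.
\]
We have $y=\pm q^{(2-\delta-\ell)/2}$, and $\ell+\delta$ is odd when the sign is $+$. So $(-y)^kq^{\binom k2}$ is invariant under $k\mapsto\ell+\delta-1-k$. Replacing $i$ by $\ell-i$ now gives $\omega_n=\omega_{\delta-1-n}$ for all $n\in\Z$.

In the part of \eqref{alpha1} coming from $-q^n$, replace $(r,s)$ by $(-1-r,-1-s)$. In the second sum of \eqref{alphaq}, replace $(r,s)$ by $(-r,-s)$. In both cases we obtain
\[
\F_a(b,\infty)=\frac{2^\delta(b)_\infty}{(q)_\infty}\Bigl(\sum_{r,s\ge0}-\sum_{r,s<0}\Bigr)(-1)^nq^{\binom{n+1}2+2rs}\omega_n,\qquad n=r+s+\delta.
\]
The $i$th term of $\omega_n$ contributes $\qbin\ell i(-y)^iq^{\binom i2}(yq^i)^nq^{n^2+2rs}$ to the summand. This gives \eqref{explicit}.

Finally, $-x_i\notin q^{\Z}$, so we may apply \eqref{hm} with $q^2$ in place of $q$. Up to a factor in $\K$, the quotient $(q)_\infty/(b)_\infty$ equals $j(q,q^2)$ if $b=-q^{k+1}$, and $j(\mp q^{1/2},q^2)$ if $b=\pm aq^{k+1/2}$. The relations
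\[
j(q^2w,q^2)=-w^{-1}j(w,q^2),\qquad j(w,q^2)=j(q^2/w,q^2)
\]
show that each $j(x_i,q^2)$ is either zero or a monomial times this same theta function. Hence the Appell--Lerch series in \eqref{explicit} have coefficients in $\K$. The remaining terms are $\K$-multiples of theta quotients of weight $1/2$. Thus $\F_a(b,\infty)\in\M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
Apply Lemma \ref{single} to $\F_1(q^{1/2},\infty)$ and replace $q$ by $q^2$. This gives
\[
\W_3(q)=-\sum_{\lambda=\pm q}\lambda\sum_{n\ge0}\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q^2;q^2)_n(\lambda;q^2)_n}=q\phi_6(q)-q\phi_3(-q).
\]
The double sum in the second identity is $(1-q^{1/2})\F_q(q^{3/2},\infty)$ with $q$ replaced by $q^2$. By the same lemma, it equals
\[
\frac12\phi_3(-q)+\frac12\sum_{n\ge0}\frac{(-1)^nq^{n^2}(q;q^2)_n(1-q^{2n+1})}{(-q)_{2n+1}}.
\]
Writing $1-q^{2n+1}=(1+q^{2n+1})-2q^{2n+1}$ turns the last series into $\phi_6(q)-2\psi_6(q)$.
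\end{proof}

\end{document}
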